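\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Pres}{Pres}
\DeclareMathOperator{\soc}{soc}
\def\A{\mathcal A}\def\P{\mathscr P}\def\M{\mathcal M}
\def\T{\mathcal T}\def\F{\mathcal F}\def\W{\mathcal W}
\def\H{\mathcal H}\def\G{\mathcal G}

\begin{document}

\title[Morphism categories and stable modules]{Morphism categories and a trichotomy\\ for moduli spaces of stable modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

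\begin{abstract}
Let $A$ be a finite dimensional algebra over an algebraically closed field, and let $\theta$ be an integral weight. We prove that the morphism category of projective $A$-modules controls the moduli spaces of $\theta$-stable modules. These spaces are all finite if and only if $\theta$ is rigid, and their components are all points or rational curves if and only if $\theta$ is tame. In every other case their dimensions exceed any linear bound. As applications, we obtain a second Brauer--Thrall theorem for the stable modules of a fixed weight, and we show that Demonet's conjecture on $g$-vectors is equivalent to the stable second Brauer--Thrall conjecture.
\end{abstract}

\maketitle

\section{Introduction}
The morphisms between projective modules over a finite dimensional algebra $A$ form an exact category $C_2(\P)$. It has global dimension at most one, whatever the global dimension of $A$. For hereditary $A$, Ding, Xu and Zhang \cite{DXZ} realized the acyclic quantum cluster algebra through the Hall algebra of this category. Fu, Peng and Zhang \cite{FPZ} recovered their quantum cluster character from a comultiplication and an integration map, and identified $g$-vectors, up to sign, with the classes of morphisms in the Grothendieck group $K(\P)$. We call the elements of $K(\P)$ \emph{weights}. Derksen and Fei \cite{DF} divided the weights of an arbitrary algebra into rigid, tame and wild ones, according to the extensions between general morphisms of that weight. In the acyclic case the rigid weights correspond to the cluster monomials.

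A weight $\theta$ is also a stability condition in the sense of King \cite{King}. The $\theta$-stable modules have moduli spaces, and they determine the walls through $\theta$ in Bridgeland's Hall algebra scattering diagram \cite{Br}. For hereditary $A$, the Euler form governs both the morphisms and the moduli spaces, and the three kinds of weights reflect the real, isotropic and non-isotropic Schur roots of Kac \cite{Kac}. For other algebras, including the Jacobian algebras of non-acyclic seeds, no such form is available, and a single moduli space can be an arbitrary projective variety. It is natural to ask whether the morphism category still governs these spaces.

In one direction this is largely understood. A rigid weight has finitely many stable modules \cite{BST,Yu}. Over a tame algebra every weight is tame \cite{PY,AI}, and the stable modules form points and rational curves (cf.\ \cite{CC}). These facts depend on the one-parameter families supplied by tameness in the sense of Drozd \cite{Dr}. Pfeifer \cite{Pf} compared the finiteness and tameness conditions on morphisms with those on stable modules for arbitrary algebras. The difficult direction is to construct families of stable modules from the failure of rigidity or of tameness. It is the missing link between Demonet's conjecture on $g$-vectors \cite{De} and the brick and stable versions of the second Brauer--Thrall conjecture \cite{Mo,STV,Pf}; see \cite{Sch} for recent work on such conjectures. To our knowledge, this direction has been open for general algebras.

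The aim of this paper is to establish it for every finite dimensional algebra and every weight. Our main result, Theorem \ref{main}, shows that exactly one of three cases occurs. If $\theta$ is rigid, all moduli spaces of $\theta$-stable modules are finite. If $\theta$ is tame and not rigid, their components are points and rational curves, and a curve does occur. If $\theta$ is wild, their dimensions are not bounded by any linear function of the dimension of the modules. Thus one surface, or one irrational curve, of $\theta$-stable modules forces families of $\theta$-stable modules with arbitrarily many parameters. Moreover, if there are infinitely many $\theta$-stable modules, then infinitely many have the same dimension vector. It also follows that Demonet's conjecture is equivalent to the stable second Brauer--Thrall conjecture, and implies the brick version. We do not prove these conjectures in general.

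The proof attaches to $\theta$ a length category, the quotient of a tilted heart by the semistable modules. Passing to such a quotient is familiar from the study of massless objects \cite{BPPW}. The endomorphism algebras of its simple objects play the role of those of generic modules in the work of Crawley-Boevey \cite{CB}. The main point is that a linear system of such endomorphisms gives a finite morphism from a projective space to a moduli space. The classical degree count for function fields of curves then bounds the endomorphism algebra.

The paper is organized as follows. Section 2 recalls morphism categories and moduli spaces. In Section 3 we show that a weight is tame if and only if it is saturated, which is the converse of a theorem of Fei \cite{Fei}. We construct the quotient category in Section 4, bound the endomorphism algebras of its simple objects in Section 5, and attach morphisms to these objects in Section 6. The main result is proved in Section 7 and applied to $g$-vectors in Section 8.

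We use the following notation throughout. Let $k$ be an algebraically closed field of any characteristic, and let $A$ be a finite dimensional $k$-algebra with $n$ simple modules. Let $\A$ be the category of finite dimensional left $A$-modules, and $\P$ its subcategory of projectives. We identify $K(\P)$ with the dual of $K(\A)=K(D^b(\A))$ by $\hat P(M)=\dim\Hom(P,M)$. For $d\in K(\A)$, we write $|d|$ for the $k$-dimension of a module with dimension vector $d$. For a field $K\supset k$, the subscript $K$ means $-\otimes K$. Unadorned tensor products are over $k$.

\section{Preliminaries}

\subsection{Morphism categories}
We regard an object $X=(X_{-1}\to X_0)$ of $C_2(\P)$ as a complex in degrees $-1,0$. Its \emph{weight} is $\hat X_0-\hat X_{-1}\in K(\P)$. For $M\in\A$, define $\Hom(X,M)$ and $\E(X,M)$ by the exact sequence
\[0\to\Hom(X,M)\to\Hom(X_0,M)\to\Hom(X_{-1},M)\to\E(X,M)\to0,\]
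and denote their dimensions by $\hom(X,M)$ and $e(X,M)$. Then $\Hom(X,M)=\Hom(H^0X,M)$, and $\E(X,-)$ is right exact. If $X$ has weight $\theta$ and $L\subset M$ is a submodule, then
\begin{equation}\label{euler}
\hom(X,M)-e(X,M)=\theta(M),\qquad \hom(X,M)\geq\hom(X,L)\geq\theta(L).
\end{equation}
For $X,Y\in C_2(\P)$, put
\[\E(X,Y):=\E(X,H^0Y)\cong\Hom_{D^b(\A)}(X,Y[1])\cong\Ext^1_{C_2(\P)}(X,Y).\]
Let $\nu$ be the Nakayama functor and $\tau X:=\ker(\nu X_{-1}\to\nu X_0)$. Then
\begin{equation}\label{AR}
\E(X,M)^*\cong\Hom(M,\tau X).
\end{equation}
The same notions apply to $A_K$. Since $k$ is algebraically closed, the simple, projective and injective $A_K$-modules come from those of $A$ by base change.

Write $\theta=\hat P_+-\hat P_-$, where $P_+$ and $P_-$ have no common summand, and set $\Pres(\theta)=\Hom(P_-,P_+)$. Denote by $\hom(\theta,M)$, $e(\theta,M)$ and $e(\theta,\eta)$ the minima of $\hom(X,M)$, $e(X,M)$ and $\dim\E(X,Y)$ over all $X,Y$ of weights $\theta,\eta$.

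A general morphism $P_-\oplus P\to P_+\oplus P$ has an invertible component $P\to P$, so it is isomorphic to the direct sum of $1_P$ and an element of $\Pres(\theta)$. Hence, by semicontinuity, these minima are attained on dense open subsets of $\Pres(\theta)$ and of $\Pres(\theta)\times\Pres(\eta)$. They are also the values at the generic points, and no object defined over an extension of $k$ gives a smaller value.

\begin{definition}[cf.\ \cite{DF,AI}]
A weight $\theta$ is \emph{rigid} if $\E(X,X)=0$ for some $X$ of weight $\theta$. It is \emph{tame} if $e(\theta,\theta)=0$, and \emph{wild} otherwise. It is \emph{saturated} if
\[\hom(\theta,M)=\max_{L\subset M}\theta(L)\quad\text{for all }M\in\A.\]
\end{definition}

In particular, rigid weights are tame. The maximum above is the tropical $F$-polynomial of $M$ \cite{Fei}.

\subsection{Moduli spaces}
A module $M$ is \emph{$\theta$-semistable} if $\theta(M)=0$ and $\theta(L)\leq0$ for all $L\subset M$. These modules form an abelian subcategory $\W=\W_\theta$ of $\A$, whose simple objects are the \emph{$\theta$-stable} modules. We use the following results of King \cite{King}.
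\begin{itemize}
\item[(K1)] There is a projective variety $\M_d=\M_d(\theta)$ whose points are the isomorphism classes of direct sums of stable modules with total dimension vector $d$. The stable modules form an open subvariety $\M_d^s$, which is a geometric quotient of the stable locus of the module variety.
\item[(K2)] Let $\mathcal K$ be a vector bundle with an $A$-action on a variety $S$, whose fibres are semistable of dimension vector $d$. Then $\mathcal K$ defines a morphism $S\to\M_d$. Under it, some ample line bundle pulls back to a positive power of
\[\mathcal L_\theta(\mathcal K)=\det\Hom_A(P_-,\mathcal K)\otimes\det\Hom_A(P_+,\mathcal K)^{-1}.\]
\item[(K3)] Let $X$ have weight $\theta$. A power of the determinant of $\Hom(X_0,M)\to\Hom(X_{-1},M)$ is a section of an ample line bundle on $\M_d$. Its zero locus is $Z(X)=\{M\mid\Hom(X,M)\neq0\}$.
\end{itemize}
Define
\[\rho(\theta):=\sup_{d:\ \M_d^s\neq\emptyset}\frac{\dim\M_d^s}{|d|}\in[0,\infty],\]
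with $\rho(\theta)=0$ if there are no stable modules. By (K1), $\M_d$ is covered by the images of finitely many direct sum morphisms $\M^s_{d_1}\times\cdots\times\M^s_{d_l}\to\M_d$. Thus, if $\rho(\theta)$ is finite,
\begin{equation}\label{linear}
\dim\M_d\leq\rho(\theta)\,|d|\quad\text{for all }d.
\end{equation}

\subsection{Torsion pairs}
The subcategories
\begin{align*}
\T=\T_\theta&=\{M\mid\theta(N)\geq0\text{ for every quotient }N\text{ of }M\},\\
\F=\F_\theta&=\{M\mid\theta(L)<0\text{ for every nonzero submodule }L\text{ of }M\}
\end{align*}
form a torsion pair in $\A$ (cf.\ \cite{BKT,Br}), and $\W=\{M\in\T\mid\theta(M)=0\}$. Let $tM$ be the torsion submodule of $M$. For $L\subset M$ we have $\theta(L)\leq\theta(L\cap tM)\leq\theta(tM)$. Hence
\begin{equation}\label{max}
\theta(tM)=\max_{L\subset M}\theta(L).
\end{equation}
From now on we fix a weight $\theta$.

\section{Saturated weights}
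In this section, we characterize rigid and tame weights by their values on modules. Let us call a weight $\eta$ \emph{adapted} (to $\theta$) if
\[\hom(\eta,M)=\eta(tM)\quad\text{for all }M\in\A.\]
By (\ref{euler}), the inequality $\geq$ always holds. Taking direct sums, we see that a sum of adapted weights is adapted. If $\eta$ is adapted, then
\begin{equation}\label{vanish}
e(\eta,M)=0\ \text{ for }M\in\T,\qquad\hom(\eta,M)=0\ \text{ for }M\in\F.
\end{equation}
By (\ref{max}), $\theta$ itself is adapted if and only if it is saturated.

\begin{lemma}\label{orth}
If $\eta$ and $\eta'$ are adapted, then $e(\eta,\eta')=0$.
\end{lemma}
\begin{proof}
Let $K$ and $K'$ be the function fields of $\Pres(\eta)$ and $\Pres(\eta')$, and let $X$ and $Y$ be the generic points. For $M\in\T$, (\ref{AR}) and (\ref{vanish}) give
\[\Hom_A(M,\tau X)=\Hom_{A_K}(M_K,\tau X)\cong\E(X,M_K)^*=0.\]
Regard $N=\tau X$ as an $A$-module, possibly of infinite dimension over $k$. It is the directed union of its finite dimensional submodules $N'$, and we have just seen that these lie in $\F$. By (\ref{vanish}), $\Hom(Y,N'\otimes K')=0$ for each of them. Write $\Pres(\eta')=\Hom(P'_-,P'_+)$. Passing to the union, we find that the map
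\[\Hom_A(P'_+,N)\otimes K'\longrightarrow\Hom_A(P'_-,N)\otimes K'\]
induced by $Y$ is injective. It is $K\otimes K'$-linear, so it stays injective over the fraction field $\Omega$ of $K\otimes K'$. This says that $\Hom(H^0Y_\Omega,\tau X_\Omega)=0$, that is, $\E(X_\Omega,Y_\Omega)=0$. Finally, $(X_\Omega,Y_\Omega)$ is the generic point of $\Pres(\eta)\times\Pres(\eta')$.
\end{proof}

The fact that tame weights are saturated is due to Fei \cite[Theorem 3.6]{Fei}. We include a direct proof along with the converse.

\begin{proposition}\label{sat}
$(1)$ The weight $\theta$ is tame if and only if it is saturated.

$(2)$ The weight $\theta$ is rigid if and only if there is an object $X$ of weight $\theta$ with $\hom(X,M)=\theta(tM)$ for all $M\in\A$.
\end{proposition}
\begin{proof}
Suppose that $X,Y$ have weight $\theta$ and $\E(X,Y)=0$. The modules $N$ with $\E(X,N)=0$ form a torsion class containing $H^0Y$. Given $M$, let $L$ be its torsion submodule for this class. Then $\E(X,L)=0$ and $\Hom(Y,M/L)=0$. So a general $X'\in\Pres(\theta)$ satisfies both $\E(X',L)=0$ and $\Hom(X',M/L)=0$, and
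\[\hom(X',M)=\hom(X',L)=\theta(L)\leq\theta(tM).\]
If $X=Y$, we may take $X'=X$. This proves the necessity in (1) and (2).

The sufficiency in (1) is Lemma \ref{orth} with $\eta=\eta'=\theta$. For $X$ as in (2), we have $\Hom(X,\F)=0$ and $\E(X,\T)=0$. The first equality gives $H^0X\in\T$, and then the second gives $\E(X,X)=0$.
\end{proof}

\begin{remark}\label{inT}
If $e(\theta,\eta)=0$, then $H^0Y\in\T$ for general $Y\in\Pres(\eta)$. Indeed, $\E(X,H^0Y)=0$ for some $X$ of weight $\theta$, so every quotient $N$ of $H^0Y$ has $\theta(N)=\hom(X,N)\geq0$.
\end{remark}

\section{The quotient category associated to a weight}
By \cite{HRS}, the category
\[\H=\{C\in D^b(\A)\mid H^{-1}C\in\F,\ H^0C\in\T,\ H^jC=0\text{ for }j\neq-1,0\}\]
is the heart of a bounded $t$-structure. In particular, it is abelian and $K(\H)=K(\A)$. For $C\in\H$ we have
\[\theta(C)=\theta(H^0C)-\theta(H^{-1}C)\geq0,\]
with equality if and only if $C\in\W$. Hence $\W$ is a Serre subcategory of $\H$. A short exact sequence in $\H$ whose terms are modules is exact in $\A$. So the stable modules are simple objects of $\H$, and $\dim_k$ is additive on $\W\subset\H$. We define
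\[\G:=\H/\W.\]

\begin{lemma}\label{length}
Every object of $\G$ has finite length, and $\G$ has finitely many simple objects $C_1,\dots,C_r$ up to isomorphism. The multiplicities $\theta_i(C):=[C:C_i]$ define weights $\theta_1,\dots,\theta_r$, which are part of a basis of $K(\P)$. Moreover,
\begin{equation}\label{decomp}
\theta=\sum_{i=1}^r\theta(C_i)\,\theta_i.
\end{equation}
\end{lemma}
\begin{proof}
The function $\theta$ descends to an additive function on $\G$, whose values on nonzero objects are positive integers. So all objects have finite length, and $K(\G)$ is free on the simple objects. Since $K(\G)$ is a quotient of $K(\A)$, it has finite rank, and its dual is a direct summand of $K(\P)$ with basis $\theta_1,\dots,\theta_r$. Formula (\ref{decomp}) follows by additivity.
\end{proof}

For $M\in\A$, put $fM=(M/tM)[1]$. Then $tM$ and $fM$ are the cohomology objects of $M$ with respect to $\H$, in degrees $0$ and $1$. Hence a short exact sequence $0\to L\to M\to N\to0$ in $\A$ gives an exact sequence
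\begin{equation}\label{six}
0\to tL\to tM\to tN\to fL\to fM\to fN\to0
\end{equation}
in $\H$, and therefore in $\G$.

\section{Endomorphism algebras of the simple objects}
In this section, we bound the division algebras $D_i=\End_\G(C_i)$ in terms of $\rho(\theta)$. The link with moduli spaces is the following

\begin{lemma}\label{key}
Let $C',C''\in\H$ with $\theta(C')>0$. Let $V\subset\Hom_\H(C',C'')$ be a nonzero subspace such that every nonzero $\phi\in V$ is an epimorphism with kernel in $\W$. Put $d=\hat C'-\hat C''$. Then
\[\dim V\leq1+\dim\M_d.\]
\end{lemma}
\begin{proof}
Represent $C''$ by a complex of modules $N=(N_{-1}\to N_0)$, and $C'$ by a complex $P_\bullet$ of projectives in degrees $\leq0$. Choose chain maps $P_\bullet\to N$ representing a basis of $V$. They factor through the truncation $U=(\operatorname{coker}(P_{-2}\to P_{-1})\to P_0)$, which also represents $C'$. On the projective space $\mathbb P(V)$ of lines in $V$, we obtain a tautological chain map $U\otimes\mathcal O(-1)\to N\otimes\mathcal O$. Its cone is
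\[U_{-1}\otimes\mathcal O(-1)\longrightarrow\bigl(U_0\otimes\mathcal O(-1)\bigr)\oplus\bigl(N_{-1}\otimes\mathcal O\bigr)\longrightarrow N_0\otimes\mathcal O.\]
The fibre of this complex at $[\phi]$ represents $(\ker\phi)[1]$, where the kernel is taken in $\H$. By assumption, $\ker\phi$ is a semistable module of dimension vector $d$. Thus the first map is injective on all fibres, and the second is surjective on all fibres. The middle cohomology $\mathcal K$ is therefore a vector bundle with an $A$-action, with fibres $\ker\phi$.

Taking determinants in the complex gives $\det\Hom_A(P,\mathcal K)\cong\mathcal O(-\hat P(C'))$ for $P\in\P$. Hence
\[\mathcal L_\theta(\mathcal K)\cong\mathcal O(\theta(C')),\]
which is ample. By (K2), the morphism $\mathbb P(V)\to\M_d$ defined by $\mathcal K$ contracts no curve. So it has finite fibres, and $\dim\mathbb P(V)\leq\dim\M_d$.
\end{proof}

\begin{proposition}\label{fields}
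If $\rho(\theta)=0$, then $D_i=k$ for all $i$. If $\rho(\theta)<\infty$, then each $D_i$ is either $k$ or the function field of a curve over $k$.
\end{proposition}
\begin{proof}
Assume $\rho(\theta)<\infty$, fix $i$, and write $D=D_i$. Among the objects of $\H$ which are isomorphic to $C_i$ in $\G$, choose $C$ with $\dim H^0C$ minimal. Then $C$ has no nonzero quotient in $\W$. Indeed, an exact sequence $0\to C'\to C\to W\to0$ with $W\in\W$ gives an exact sequence of modules $0\to H^0C'\to H^0C\to W\to0$.

For a subobject $W\subset C$ lying in $\W$, let $\pi_W:C\to C/W$ be the projection. Put
\[D_W=\{u\in D\mid\pi_Wu\text{ is the image of a morphism }C\to C/W\text{ in }\H\}.\]
By the definition of a Serre quotient and the choice of $C$, the algebra $D$ is the directed union of the subspaces $D_W$.

Suppose that there is an element $z\in D\setminus k$. It is transcendental over $k$. Choose $W$ with $z\in D_W$, and a representative $\tilde z:C\to C/W$. We claim that any elements $u_1,\dots,u_s\in D$ which are left linearly independent over $k(z)$ satisfy
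\begin{equation}\label{bound}
s\leq\rho(\theta)\dim W.
\end{equation}

First we clear the denominators of the powers of $z$ in the target. Put $W_0=0$ and $W_{a+1}=\pi_W^{-1}(\tilde z(W_a))$. By induction, $W_a\in\W$, $W_a\subset W_{a+1}$ and $\dim W_a\leq a\dim W$. Since $\tilde z$ induces a morphism $C/W_a\to C/W_{a+1}$, we have $z^a\in D_{W_a}$. Fix $m\geq0$ and put $C''=C/W_m$. For $0\leq a\leq m$, choose $\lambda_a:C\to C''$ in $\H$ representing $\pi_{W_m}z^a$.

Next we clear the denominators of the $u_j$ in the source. Choose $W'$ such that all $u_j$ lie in $D_{W'}$, with representatives $\tilde u_j$. Let $C'$ be the fibre product of
\[(\tilde u_1,\dots,\tilde u_s):C\to(C/W')^s\quad\text{and}\quad\pi_{W'}^{\oplus s}:C^s\to(C/W')^s.\]
Denote the projections by $p:C'\to C$ and $(\mu_1,\dots,\mu_s):C'\to C^s$. Then $p$ is an epimorphism with kernel $(W')^s$, and $\mu_j=u_jp$ in $\G$. Note that $C'$ does not depend on $m$.

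Let $V\subset\Hom_\H(C',C'')$ be spanned by the $s(m+1)$ morphisms $\lambda_a\mu_j$. Their images $\pi_{W_m}z^au_jp$ in $\G$ are linearly independent over $k$. Thus $\dim V=s(m+1)$, and every nonzero $\phi\in V$ is nonzero in $\G$. As $C'$ and $C''$ are simple in $\G$, the kernel and the cokernel of $\phi$ lie in $\W$. The cokernel is a quotient of $C$, so it vanishes. Since $\hat C'-\hat C''=s\hat W'+\hat W_m$, Lemma \ref{key} and (\ref{linear}) give
\[s(m+1)\leq1+\rho(\theta)\,(s\dim W'+m\dim W).\]
Letting $m\to\infty$, we obtain (\ref{bound}).

If $\rho(\theta)=0$, then (\ref{bound}) fails for $s=1$ and $u_1=1$. So $D=k$ in this case.

In general, if $D\neq k$, then (\ref{bound}) shows that $D$ has finite left dimension over $k(z)$. Right multiplication embeds $D^{\rm op}$ in a matrix algebra over $k(z)$, so $D$ satisfies a polynomial identity. By Kaplansky's theorem, $D$ is finite dimensional over its centre $Z$. The field $Z(z)$ is finite over both $k(z)$ and $Z$. Hence $Z$ is finitely generated of transcendence degree one over $k$, and $D=Z$ by Tsen's theorem.
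\end{proof}

\section{Morphisms associated to the simple objects}
In this section, we return from $\G$ to the morphism category. We fix $i$ and assume that $K=D_i$ is either $k$ or the function field of a curve over $k$.

\begin{lemma}\label{fibre}
There is an exact $k$-linear functor $F$ from $\G$ to finite dimensional $K$-vector spaces such that $\dim_KF(C)=\theta_i(C)$ for all $C\in\G$.
\end{lemma}
\begin{proof}
By \cite{Ga}, $\G$ is the category of finite length objects of a locally finite Grothendieck category. Let $I$ be the injective envelope of $C_i$ in that category, and put $\Lambda=\End(I)$. For $a\geq1$, let $J_a\subset\Lambda$ be the ideal of endomorphisms which vanish on the $a$-th term $\soc^aI$ of the socle series. Since $I$ is injective and $I=\bigcup_a\soc^aI$, we have
\[\Lambda=\varprojlim\Lambda/J_a,\qquad\Lambda/J_1=\End_\G(C_i)=K.\]
An element of $J_a$ maps $\soc^{a+1}I$ into $\soc I$, so $J_a^2\subset J_{a+1}$.

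The kernel of the multiplication $K\otimes K\to K$ is a projective $K\otimes K$-module. Indeed, it is either zero or a localization of the ideal of the diagonal in the square of a smooth affine curve. Hence the second Hochschild cohomology of $K$ over $k$ vanishes with all coefficients. It follows that every $k$-algebra homomorphism $K\to\Lambda/J_a$ lifts to $\Lambda/J_{a+1}$. In the limit we get a section $K\to\Lambda$ of $\Lambda\to K$.

Now $\Hom(-,I)$ is an exact functor to $K$-vector spaces, with $\dim_K\Hom(C_j,I)=\delta_{ij}$. Let $F$ be its $K$-dual.
\end{proof}

\begin{proposition}\label{represent}
There is a morphism $X_i$ of projective $A_K$-modules, of weight $\theta_i$, such that
\[\dim_K\Hom(X_i,M_K)=\theta_i(tM)\quad\text{for all }M\in\A.\]
In particular, $\theta_i$ is adapted.
\end{proposition}
\begin{proof}
By (\ref{six}), the functor $\Phi(M)=F(tM)$ on $\A$ is left exact. The right action of $A$ on the injective cogenerator $A^*$ makes $\Phi(A^*)$ a right $A_K$-module. Let $H$ be its $K$-dual. The functors $\Phi$ and $M\mapsto\Hom_{A_K}(H,M_K)$ are left exact and naturally isomorphic on injective modules. Hence they are isomorphic.

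Let $X'$ be a minimal projective presentation of $H$, and let $\gamma$ be its weight. For a simple module $S$ with injective envelope $I_S$, we have
\[\Ext^1_{A_K}(H,S_K)\cong\operatorname{coker}\bigl(\Phi(I_S)\to\Phi(I_S/S)\bigr).\]
By (\ref{six}), this space embeds in $F(fS)$. Therefore
\[\gamma(S)=\dim_K\Hom(H,S_K)-\dim_K\Ext^1(H,S_K)\geq\theta_i(tS)-\theta_i(fS)=\theta_i(S).\]
So $\gamma-\theta_i=\hat P$ for some $P\in\P$. The object $X_i=X'\oplus(P_K\to0)$ has weight $\theta_i$ and cokernel $H$, as required. Finally, its existence gives $\hom(\theta_i,M)\leq\theta_i(tM)$ for all $M$.
\end{proof}

\section{The trichotomy}
It remains to describe the moduli spaces of a tame weight.

\begin{proposition}\label{curves}
Suppose that $\theta$ is tame. Then every irreducible component $\Gamma$ of $\M_d^s$ of positive dimension is a rational curve.
\end{proposition}
\begin{proof}
The object $t(A^*)$ has a finite filtration in $\H$ whose factors are simple or zero in $\G$. Every stable module $B$ has a nonzero map to $t(A^*)$, hence to one of these factors. For a fixed $C\in\H$, the condition $\Hom_\H(B,C)\neq0$ is closed on $\Gamma$, by semicontinuity and (K1). As $\Gamma$ is irreducible, one factor $C$ satisfies $\Hom_\H(B,C)\neq0$ for all $B\in\Gamma$. Note that $\theta_i(C)\leq1$ for all $i$.

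Let $Y\in C_2(\P)$ with $H^0Y\in\T$. For every $C'\in\H$, we have
\[\Hom_{D^b(\A)}(Y,C'[-1])=\Hom(H^0Y,H^{-1}C')=0.\]
So $\Hom_{D^b(\A)}(Y,-)$ is left exact on $\H$. Distinct points of $\Gamma$ are non-isomorphic simple objects of $\H$, so the direct sum of finitely many of them embeds in $C$. It follows that
\begin{equation}\label{count}
\#\{B\in\Gamma\mid\Hom(Y,B)\neq0\}\leq\dim\Hom_{D^b(\A)}(Y,C).
\end{equation}

Let $\overline\Gamma$ be the closure of $\Gamma$ in $\M_d$. By Proposition \ref{sat}, $\hom(\theta,M)=0$ for every $M\in\W$. So, for general $Y\in\Pres(\theta)$, the set $Z(Y)$ contains neither $\overline\Gamma$ nor a component of $\overline\Gamma\setminus\Gamma$. By (K3), $Z(Y)\cap\overline\Gamma$ is nonempty of pure codimension one. None of its components lies in $\overline\Gamma\setminus\Gamma$, so $Z(Y)\cap\Gamma$ is nonempty of dimension $\dim\Gamma-1$. On the other hand, this set is finite by Remark \ref{inT} and (\ref{count}). Thus $\dim\Gamma=1$.

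This holds for all $d$ and $\Gamma$, so $\rho(\theta)<\infty$. By Propositions \ref{fields} and \ref{represent}, all $\theta_i$ are adapted. In particular, $\hom(\theta_i,M)=\theta_i(M)=0$ for $M\in\W$. We may therefore repeat the argument with $Y$ a direct sum of general objects of the weights $\theta_i$, with the multiplicities in (\ref{decomp}). It shows again that $Z(Y)\cap\Gamma\neq\emptyset$. Hence, for some $i$, the constructible set
\[R=\{(Y,B)\in\Pres(\theta_i)\times\Gamma\mid\Hom(Y,B)\neq0\}\]
dominates $\Pres(\theta_i)$.

Let $Y\in\Pres(\theta_i)$ be general. By Lemma \ref{orth} and Remark \ref{inT}, $H^0Y\in\T$. By (\ref{vanish}), $\Hom_{D^b(\A)}(Y,C[1])=\E(Y,H^0C)=0$. Hence
\[\dim\Hom_{D^b(\A)}(Y,C)=\theta_i(C)\leq1,\]
and by (\ref{count}) the fibre of $R$ over $Y$ is a single point.

Take an irreducible locally closed subset $R'\subset R$ dominating $\Pres(\theta_i)$. Then $k(R')$ is a finite purely inseparable extension of the rational function field $k(\Pres(\theta_i))$. The projection $R'\to\Gamma$ is not constant, since $\hom(\theta_i,B)=0$ for each $B\in\Gamma$. So $k(\Gamma)^q$ embeds in $k(\Pres(\theta_i))$, where $q=1$ in characteristic zero and $q$ is a power of the characteristic otherwise. By L\"uroth's theorem, $k(\Gamma)^q=k(x)$ for some $x$. As $k$ is perfect, $k(\Gamma)=k(x^{1/q})$.
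\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Let $A$ be a finite dimensional algebra over an algebraically closed field, and let $\theta\in K(\P)$.

$(1)$ The weight $\theta$ is rigid if and only if $\M^s_d(\theta)$ is finite for every $d$.

$(2)$ The following are equivalent:
\begin{itemize}
\item[(a)] $\theta$ is tame;
\item[(b)] every irreducible component of every $\M_d^s(\theta)$ is a point or a rational curve;
\item[(c)] there is a constant $c$ such that $\dim\M_d^s(\theta)\leq c|d|$ for all $d$;
\item[(d)] $\theta$ is saturated.
\end{itemize}
Consequently, if $\theta$ is wild, then for every $c$ there is a $d$ with $\dim\M^s_d(\theta)>c|d|$.
\end{theorem}
\begin{proof}
(1) If $\theta$ is rigid, take $X$ as in Proposition \ref{sat}(2). Then $Z(X)$ is empty, so every $\M_d$ is finite by (K3). Conversely, suppose that $\rho(\theta)=0$. By Proposition \ref{fields}, all $D_i$ equal $k$. So the objects $X_i$ of Proposition \ref{represent} lie in $C_2(\P)$. By (\ref{decomp}), $X=\bigoplus_iX_i^{\oplus\theta(C_i)}$ has weight $\theta$, and $\hom(X,M)=\theta(tM)$ for all $M$. Thus $\theta$ is rigid by Proposition \ref{sat}(2).

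(2) The implication (a)$\Rightarrow$(b) is Proposition \ref{curves}, and (b)$\Rightarrow$(c) is clear. If (c) holds, then all $\theta_i$ are adapted by Propositions \ref{fields} and \ref{represent}. By (\ref{decomp}), $\theta$ is adapted, which is (d). Finally, (d)$\Rightarrow$(a) is Proposition \ref{sat}(1).
\end{proof}

The next two corollaries are statements about modules alone.

\begin{corollary}
If there are infinitely many isomorphism classes of $\theta$-stable modules, then infinitely many of them have the same dimension vector.
\end{corollary}
\begin{proof}
Otherwise $\theta$ is rigid by Theorem \ref{main}(1). For a rigid weight, $\W_\theta$ is equivalent to the module category of a finite dimensional algebra \cite{BST,Yu}. So it has finitely many simple objects.
\end{proof}

\begin{corollary}
Suppose that some $\M_d^s(\theta)$ contains a surface or an irrational curve. Then there are moduli spaces of $\theta$-stable modules of arbitrarily large dimension.
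\end{corollary}
\begin{proof}
Condition (b) of Theorem \ref{main} fails, hence so does (c).
\end{proof}

\begin{corollary}
If a positive multiple of $\theta$ is tame, then $\theta$ is tame.
\end{corollary}
\begin{proof}
The moduli spaces do not change when $\theta$ is multiplied by a positive integer.
\end{proof}

\section{Applications to $g$-vectors}
The algebra $A$ is called \emph{$\E$-finite} if all weights are rigid, and \emph{$\E$-tame} if all weights are tame \cite{AI}. Applying Theorem \ref{main} to every weight, we obtain the following

\begin{corollary}\label{global}
$(1)$ $A$ is $\E$-finite if and only if all the spaces $\M_d^s(\theta)$ are finite.

$(2)$ $A$ is $\E$-tame if and only if all the spaces $\M^s_d(\theta)$ have dimension at most one, if and only if their dimensions are bounded.
\end{corollary}

Recall that a \emph{brick} is a module with endomorphism algebra $k$. Stable modules are bricks. So an algebra with finitely many bricks in each dimension is $\E$-finite.

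Consider the following assertions about an algebra $A$ with infinitely many bricks.
\begin{itemize}
\item[(D)] Some weight is not rigid.
\item[(S)] Some $\M_d^s(\theta)$ is infinite.
\item[(B)] There are infinitely many bricks of some fixed dimension.
\end{itemize}
Demonet's conjecture \cite{De} predicts (D). The stable second Brauer--Thrall conjecture \cite{Pf} predicts (S), and its brick version \cite{Mo,STV} predicts (B). Corollary \ref{global}(1) gives the following

\begin{corollary}
For every finite dimensional algebra, {\rm(D)} is equivalent to {\rm(S)} and implies {\rm(B)}.
\end{corollary}

\begin{remark}
Let $A$ be the cluster-tilted algebra of any seed of a skew-symmetric acyclic cluster algebra. By \cite{CK,AIR}, its rigid weights are the $g$-vectors of the cluster monomials, up to the sign convention (cf.\ \cite[Section 7]{FPZ} for an acyclic seed). So a lattice point corresponds to a cluster monomial if and only if it carries no positive dimensional family of stable modules.
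\end{remark}

Finally, the weights $\theta_i$ extend the $g$-vector cones to all lattice points. Two real weights $\eta,\eta'\in K(\P)\otimes_{\mathbb Z}\mathbb R$ are \emph{TF equivalent} if $\T_\eta=\T_{\eta'}$ and $\W_\eta=\W_{\eta'}$ (cf.\ \cite{AI}). Asai and Iyama conjectured a description of the class of a lattice point by canonical decompositions \cite[Conjecture 1.2]{AI}, and Yan and Zhu \cite{YZ} gave a counterexample. The following description holds for all algebras.

\begin{proposition}
The TF equivalence class of $\theta\in K(\P)$ is the unimodular simplicial cone $\sum_{i=1}^r\mathbb R_{>0}\theta_i$. Its codimension is the rank of the subgroup of $K(\A)$ generated by the $\theta$-semistable modules.
\end{proposition}
\begin{proof}
If $\eta$ is TF equivalent to $\theta$, then it vanishes on $\W$ and is positive on the other objects of $\H$. So it descends to $\G$, and $\eta=\sum_i\eta(C_i)\theta_i$ with all $\eta(C_i)>0$.

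Conversely, let $\eta$ lie in the cone. Then $\eta\geq0$ on $\T$, and $\eta<0$ on the nonzero objects of $\F$. Thus $\T\subset\T_\eta$ and $\F\subset\F_\eta$, so the two torsion pairs coincide. The objects of $\T$ on which $\eta$ vanishes are those of $\W$, so $\W_\eta=\W$.

The cone is unimodular by Lemma \ref{length}. The last assertion follows from the exact sequence $K(\W)\to K(\A)\to K(\G)\to0$.
\end{proof}

\end{document}
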